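\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\bw}{\bigwedge\nolimits}
\newcommand{\oo}{\otimes}
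\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Bielliptic curves and the Prym--Green conjecture in even genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a general paracanonical curve of even genus $g\geq 8$ and of any level $\ell\geq 2$ has a natural minimal resolution once it is projected from one general point of the curve. This determines all Betti numbers of a general curve of even genus $g$ and degree $2g-3$. For the paracanonical curve itself, we show that the Prym--Green Conjecture holds asymptotically: the Betti number that it predicts to vanish is at most $\frac{3}{g-3}\binom{g-3}{g/2}$, a proportion $O(1/g)$ of the preceding one. The proofs use a specialization to a bielliptic curve with secant lines attached, whose syzygies are controlled by semistable bundles of small slope on an elliptic curve.
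\end{abstract}

\maketitle

\section{Introduction}

The Prym--Green Conjecture, proposed by Farkas and Ludwig \cite{FL} and extended to arbitrary level by Chiodo, Eisenbud, Farkas and Schreyer \cite{CEFS}, asserts that a general paracanonical curve has only those syzygies which its Hilbert function forces. For a line bundle $L$ on a complex curve $C$, we write $b_{p,q}$ for the dimension of the Koszul cohomology group $K_{p,q}(C,L)$. The resolution of $(C,L)$ is \emph{natural} if $b_{p+1,1}\cdot b_{p,2}=0$ for all $p$. Let $\cR_{g,\ell}$ be the irreducible moduli space of pairs $[C,\eta]$, where $C$ is smooth of genus $g$ and $\eta\in\Pic^0(C)$ has order $\ell\geq 2$. The conjecture says that $(C,\omega_C\oo\eta)$ has a natural resolution for general $[C,\eta]\in\cR_{g,\ell}$. When $g=2k$ one has $b_{k-2,1}=b_{k-3,2}$, and the prediction becomes
\begin{equation}\label{eq:PG}
K_{k-3,2}(C,\omega_C\oo\eta)=0.
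\end{equation}

In odd genus the conjecture is a theorem of Farkas and Kemeny \cite{FK1,FK2,FK3}, proved using curves on $K3$ surfaces and on elliptic ruled surfaces. In even genus their results leave the pair of numbers $b_{k-2,1}=b_{k-3,2}$ undetermined, and what is known about (\ref{eq:PG}) concerns finitely many genera. For $\ell=2$ it has been verified by computer for $g\leq 30$, $g\neq 8,16$, in \cite{CEFS} and by Payne and Willwacher \cite{PW}. It is false for $\ell=2$ in genus $8$, by Colombo, Farkas, Verra and Voisin \cite{CFVV}, and in genus $16$, by Truong \cite{T}. For large even $g$ it is open even when $\eta$ is a general point of $\Pic^0(C)$, see \cite[Conjecture~5.5]{F1} and \cite{F2}.

Our main result is that in every even genus and at every level, a single inner projection produces a natural resolution.

\begin{thm}\label{thm:projection}
Let $g=2k\geq 8$ and $\ell\geq 2$. Let $[C,\eta]\in\cR_{g,\ell}$ and $x\in C$ be general, and set $L=\omega_C\oo\eta(-x)$. Then
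\[
K_{p,2}(C,L)=0\ \mbox{ for } p\leq k-4,\qquad K_{p,1}(C,L)=0\ \mbox{ for } p\geq k-2.
\]
In particular $L$ embeds $C$ in $\PP^{g-3}$ as a projectively normal curve with a natural resolution.
\end{thm}

The Betti table is therefore
\[
\begin{array}{c|cccccccc}
 &0&1&\cdots&k-4&k-3&k-2&\cdots&2k-4\\ \hline
0&1&-&\cdots&-&-&-&\cdots&-\\
1&-&b_{1,1}&\cdots&b_{k-4,1}&b_{k-3,1}&-&\cdots&-\\
2&-&-&\cdots&-&b_{k-3,2}&b_{k-2,2}&\cdots&b_{2k-4,2}
\end{array}
\]
and its entries are given by $b_{p,1}-b_{p-1,2}=p\binom{g-3}{p+1}-g\binom{g-4}{p-1}$. The conclusion of Theorem~\ref{thm:projection} would follow from (\ref{eq:PG}), but it also holds in the cases where (\ref{eq:PG}) fails. By semicontinuity, it settles the question of naturality in the degree immediately below the paracanonical one.

\begin{cor}\label{cor:general}
A general line bundle of degree $2g-3$ on a general curve of even genus $g\geq 8$ has a natural resolution, with the Betti table displayed above.
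\end{cor}

We do not prove (\ref{eq:PG}) in any new case. Our second result limits the extent to which it can fail, uniformly in the level.

\begin{thm}\label{thm:asymptotic}
Let $g=2k\geq 8$ and $\ell\geq 2$. For a general $[C,\eta]\in\cR_{g,\ell}$ we have
\[
\dim K_{k-2,1}(C,\omega_C\oo\eta)=\dim K_{k-3,2}(C,\omega_C\oo\eta)\leq\frac{3}{2k-3}\binom{2k-3}{k}.
\]
\end{thm}

The preceding Betti number satisfies $b_{k-3,1}\geq\frac{4k-2}{k-2}\binom{2k-3}{k-4}$ by (\ref{eq:euler}) below, so that
\[
\frac{b_{k-2,1}}{b_{k-3,1}}\leq\frac{3(k+1)(k-2)}{(2k-3)(k-3)(4k-2)}\sim\frac{3}{4g}.
\]
In this sense the conjecture holds asymptotically. We do not expect the bound to be sharp: for $g=16$ and $\ell=2$ the true value is $1$, see \cite{T}.

\vskip 4pt

\noindent{\bf Elliptic curves with secant lines.} We specialize $C$ to the union $X$ of an elliptic normal curve $E$ and $g-1$ of its secant lines. Let $\cH$ be the Picard bundle on $J=\Pic^k(E)$, with fibers $H^0(E,A)$, and let $\cV=\cH^\vee$. The secant lines define a map $\cK\to\bw^2\cV$ from a bundle of rank $g-1$, and hence a family of \emph{Koszul modules} over $J$. The groups that we need to bound are dual to spaces of sections of a twist of the sheaf
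\[
Z_q(\cK)=\Ker\bigl\{\cK\oo\Sym^q\cV\lra\cV\oo\Sym^{q+1}\cV\bigr\},
\]
where $q=k-3$ for Theorem~\ref{thm:asymptotic} and $q=k-4$ for Theorem~\ref{thm:projection}. Bott's Theorem on the Grassmannian of lines, used as in the work of Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AFPRW}, gives a dual description of $Z_q(\cK)$ when $\cK$ has rank $2k-2$. Our bundle has rank $2k-1$.

\vskip 4pt

\noindent{\bf The bielliptic specialization.} To deal with the extra summand, we let $k+1$ of the lines join points which differ by a fixed point of order two. With $E$ they form a bielliptic curve of genus $k+2$. These lines satisfy one relation in each fiber of $\bw^2\cV$, and the relations form a line bundle of degree $-2$. For $q=k-3$, the twist of $Z_q(\cK)$ is then an extension of two semistable bundles of slopes $3/k$ and $-3/k$, which gives Theorem~\ref{thm:asymptotic}. For $q=k-4$, we are left with an interpolation problem for a bundle of slope $2/k$. Since this slope is small, a section which vanishes on relatively few secant lines of a one-parameter family vanishes on all of them. Using this twice brings us within the range of the vanishing theorem for Koszul modules from \cite{AFPRW}.

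\vskip 4pt

\noindent{\bf Summary.} Section~\ref{sec:koszul} contains the preliminaries and the duality statement for families of Koszul modules. In Section~\ref{sec:secant} we bound the syzygies of an elliptic curve with secant lines and carry out the bielliptic specialization. The interpolation problem is solved in Section~\ref{sec:interpolation}. In Section~\ref{sec:moduli} we pass to smooth level curves and deduce Theorems~\ref{thm:projection} and~\ref{thm:asymptotic}.

\section{Koszul modules over an elliptic curve}\label{sec:koszul}

This section has two purposes: to collect the standard facts that we use, and to prove Proposition~\ref{prop:duality}. We work over $\CC$, and we identify $(\Sym^qV)^\vee$ with the space $\Sym^q(V^\vee)$ of symmetric tensors.

\subsection{Koszul cohomology of nonspecial curves}\label{subsec:koszul}

We refer to \cite{G,AN} for the following. Let $X$ be a connected nodal curve of arithmetic genus $g$, and let $L$ be an ample, globally generated line bundle with $H^1(X,L)=0$. Put $V=H^0(X,L)$, $r=\dim V-1$ and $M=\Ker\{V\oo\OO_X\to L\}$. Then $K_{p,q}(X,L)=0$ for $q\geq 3$, and the Hilbert function gives
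\begin{equation}\label{eq:euler}
b_{p,1}-b_{p-1,2}=p\binom{r}{p+1}-g\binom{r-1}{p-1}.
\end{equation}
Moreover $K_{p,2}(X,L)=H^1(X,\bw^{p+1}M\oo L)$, so by Serre duality
\begin{equation}\label{eq:serre}
K_{p,2}(X,L)^\vee\cong H^0\bigl(X,\bw^{r-1-p}M\oo\omega_X\bigr).
\end{equation}
For $1\leq p\leq r-1$, the vanishing of $K_{p,1}$ implies that of $K_{p+1,1}$, and the vanishing of $K_{p,2}$ implies that of $K_{p-1,2}$. The numbers $b_{p,q}$ are upper semicontinuous in flat families of such pairs.

\subsection{Semistable bundles}

We write $\mu$ for the slope of a vector bundle. In characteristic zero, semistability is preserved by tensor products, symmetric powers and \'etale pull-backs. If $\cE$ is semistable on an elliptic curve $J$, then by Atiyah's classification \cite{At}:
\begin{itemize}
\item $h^0(\cE)=\deg\cE$ if $\mu(\cE)>0$, and $h^0(\cE)=0$ if $\mu(\cE)<0$;
\item $h^0(\cE\oo\xi)=0$ for general $\xi\in\Pic^0(J)$ if $\mu(\cE)\leq 0$.
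\end{itemize}

\begin{lem}\label{lem:picard}
Let $B$ and $J$ be elliptic curves, and let $\cN$ be a line bundle on $B\times J$ of degree $n\geq 1$ on the curves $B\times\{y\}$ and of degree $0$ on the curves $\{z\}\times J$. If the induced map $J\to\Pic^n(B)$ has degree $e\geq 1$, then $\pr_{J*}\cN$ is semistable of rank $n$ and degree $-e$.
\end{lem}

\begin{proof}
If $e=1$, then $\pr_{J*}\cN$ is a twist of the Fourier--Mukai transform of a line bundle \cite{Mu}. It is therefore simple, hence semistable. By Grothendieck--Riemann--Roch its degree is $c_1(\cN)^2/2=-1$. In general, $\pr_{J*}\cN$ is the pull-back of such a bundle by an \'etale map of degree $e$, twisted by a line bundle of degree zero.
\end{proof}

\subsection{A duality for Koszul kernels}

Let $\cV$ be a vector bundle of rank $n\geq 3$ on a smooth variety $J$, and let $\cH=\cV^\vee$. For $q\geq 0$ we set
\[
\cM_q:=\Coker\bigl\{\bw^3\cV\oo\Sym^{q-1}\cV\lra\bw^2\cV\oo\Sym^q\cV\bigr\}=\mathbb{S}_{(q+1,1)}\cV.
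\]
The Koszul differential embeds $\cM_q$ in $\cV\oo\Sym^{q+1}\cV$. A morphism of vector bundles $\cK\to\bw^2\cV$, not necessarily injective, induces a map $\cK\oo\Sym^q\cV\to\cM_q$. We denote the kernels of this map and of its transpose by
\[
Z_q(\cK):=\Ker\bigl\{\cK\oo\Sym^q\cV\to\cM_q\bigr\},\qquad
Y_q(\cK):=\Ker\bigl\{\cM_q^\vee\to\cK^\vee\oo\Sym^q\cH\bigr\}.
\]
Let $\rho:\GG=\Gr_2(\cH)\to J$ be the Grassmann bundle of two-dimensional subspaces, let $\cQ$ be the tautological rank two quotient of $\rho^*\cV$, and let $\OO_\GG(1)=\det\cQ$. We call $\cK$ \emph{base point free} if $\rho^*\cK\to\OO_\GG(1)$ is surjective.

When $J$ is a point and $K\subseteq\bw^2V$, the space $Y_q(K)$ is dual to the degree $q$ part of the Koszul module $W(V,K)$ of Papadima and Suciu \cite{PS}. We need the following form of \cite[Theorem~1.3]{AFPRW}.

\begin{thm}\label{thm:AFPRW}
Let $V$ be a complex vector space of dimension $n\geq 3$ and let $K\subseteq\bw^2V$. If $K^\perp\subseteq\bw^2V^\vee$ contains no non-zero decomposable element, then $Y_{n-3}(K)=0$.
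\end{thm}

The next proof uses the spectral sequence from the proof of this theorem, which goes back to Voisin \cite{V}. Here its top row does not vanish, and we compute it.

\begin{prop}\label{prop:duality}
Suppose that $n\geq 4$ and that $\cK$ is base point free of rank $2n-2$. If we set $\cD:=\det\cK\oo(\det\cH)^{\oo 2}$, then
\[
Z_{n-3}(\cK)\cong\Sym^{n-3}\cH\oo\cD\quad\mbox{ and }\quad Z_{n-4}(\cK)\cong Y_{n-4}(\cK)\oo\cD.
\]
\end{prop}

\begin{proof}
Let $q\in\{n-4,n-3\}$. We tensor the exact Koszul complex of $\rho^*\cK\to\OO_\GG(1)$ with $\Sym^q\cQ$ and obtain a spectral sequence converging to zero, with
\[
E_1^{-i,j}=\bw^i\cK\oo R^j\rho_*\bigl(\Sym^q\cQ\,(1-i)\bigr),\qquad 0\leq i\leq 2n-2.
\]
By Bott's Theorem \cite[Chapter~4]{W}, the direct images of $\Sym^q\cQ\,(t)$ are read off from the sequence
\[
(q+t+n-1,\ t+n-2,\ n-3,\ \ldots,\ 1,\ 0).
\]
As $q\leq n-3$, this sequence has a repetition for $-n-q<t<0$, and then all direct images vanish. For $t\geq 0$ the only one is $\rho_*=\mathbb{S}_{(q+t,t)}\cV$. For $t\leq -n-q$ the only one is in degree $2n-4$. Since $\omega_\rho=\OO_\GG(-n)\oo\rho^*(\det\cV)^{\oo2}$ and $\Sym^q\cQ^\vee=\Sym^q\cQ\,(-q)$, relative duality identifies it with
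\[
\bigl(\rho_*\Sym^q\cQ\,(-t-q-n)\bigr)^\vee\oo(\det\cH)^{\oo 2}.
\]

The first page thus has two non-zero rows. The row $j=0$ is the map $\cK\oo\Sym^q\cV\to\cM_q$, so $E_2^{-1,0}=Z_q(\cK)$. If $q=n-3$, the row $j=2n-4$ consists of the single term $\Sym^q\cH\oo\cD$, for $i=2n-2$. If $q=n-4$, it consists of the terms with $i=2n-2$ and $i=2n-3$, and up to sign it is the transposed map
\[
\cM_q^\vee\oo\cD\lra\cK^\vee\oo\Sym^q\cH\oo\cD.
\]
In both cases the differential $d_{2n-3}$ must be an isomorphism $E_2^{-(2n-2),\,2n-4}\to E_2^{-1,0}$, which is the assertion.
\end{proof}

\section{Syzygies of an elliptic curve with secant lines}\label{sec:secant}

In this section we relate the degenerate curves of the Introduction to the sheaves $Z_q(\cK)$, and we prove the bounds which follow from slope computations alone.

We fix an elliptic curve $E$ and an integer $k\geq 4$, and put $J:=\Pic^k(E)$. Let $\cP$ be a Poincar\'e bundle on $E\times J$, normalized so that the bundles $\cP_a:=\cP|_{\{a\}\times J}$ have degree zero. We set $\cH:=\pr_{J*}\cP$ and $\cV:=\cH^\vee$. By Lemma~\ref{lem:picard} both are semistable of rank $k$, with
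\[
\mu(\cH)=-\frac1k,\qquad\mu(\cV)=\frac1k.
\]
For $a,b\in E$, the dual of the evaluation $p\wedge p'\mapsto p(a)p'(b)-p(b)p'(a)$ is a map
\[
T_{a,b}:=(\cP_a\oo\cP_b)^\vee\lra\bw^2\cV
\]
from a line bundle of degree zero.

\subsection{Reduction to the Jacobian}

Let $L$ be a line bundle of degree $d\geq 5$ on $E$, and let $(a_1,b_1),\ldots,(a_s,b_s)$ be pairs formed by $2s$ distinct points. We embed $E$ in $\PP^{d-1}$ by $V=H^0(E,L)$, let $\Gamma_i$ be the line through $a_i$ and $b_i$, and put
\[
X=X(L):=E\cup\Gamma_1\cup\cdots\cup\Gamma_s\subseteq\PP^{d-1}.
\]
Subschemes of $E$ of length at most four are linearly independent, so the lines are disjoint and $X$ is a nodal curve of arithmetic genus $s+1$. The kernel of $\OO_X(1)\to L$ is $\bigoplus\OO_{\Gamma_i}(-1)$. Hence $H^0(X,\OO_X(1))=V$ and $H^1(X,\OO_X(1))=0$. We write $K_{p,q}(X)$ for $K_{p,q}(X,\OO_X(1))$, and we associate with $X$ the map
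\[
\cK:=\bigoplus_{i=1}^sT_{a_i,b_i}\lra\bw^2\cV.
\]

\begin{prop}\label{prop:reduction}
Let $q\geq 0$ and $d=k+q+2$. There is an isomorphism $\Pic^d(E)\to\Pic^1(J)$, $L\mapsto\Lambda_L$, such that
\[
\dim K_{q,2}\bigl(X(L)\bigr)\leq h^0\bigl(J,Z_q(\cK)\oo\Lambda_L\bigr).
\]
\end{prop}

\begin{proof}
Following Voisin \cite{V} and Ein--Lazarsfeld \cite{EL}, we identify $\bw^kV$ with $H^0(E_k,N_L)$, where $E_k$ is the $k$-th symmetric product and $N_L$ is the line bundle with fiber $\det H^0(L|_D)$ at $D$. The Abel--Jacobi map $u:E_k\to J$ is the bundle of lines in $\cH$, and $u_*\OO(q)=\Sym^q\cV$. Evaluation at $a\in E$ is a section of $\OO(1)\oo u^*\cP_a$, which cuts out the prime divisor $D_a=a+E_{k-1}$. We have $N_{L(a)}\cong N_L(D_a)$.

If $\deg L'=k$, then $h^0(N_{L'})=1$ and the non-zero section vanishes exactly on the fiber of $u$ over $[L']$. Therefore $N_{L'}\cong u^*\OO_J([L'])$. Fixing points $x_1,\ldots,x_{q+2}\in E$, we obtain
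\[
N_L\cong\OO(q+2)\oo u^*\Lambda_L,\qquad
\Lambda_L:=\OO_J\bigl([L(-x_1-\cdots-x_{q+2})]\bigr)\oo\cP_{x_1}\oo\cdots\oo\cP_{x_{q+2}}.
\]

We choose a basis $\omega_0,\ldots,\omega_s$ of $H^0(X,\omega_X)$ as follows. The form $\omega_0$ is holomorphic on $E$ and zero on the lines. For $i\geq 1$, the form $\omega_i$ is zero on the lines other than $\Gamma_i$, and on $E$ it has residues $1$ and $-1$ at $a_i$ and $b_i$. By (\ref{eq:serre}), an element of $K_{q,2}(X)^\vee$ is a tensor
\[
\alpha=\sum_{i=0}^s\alpha_i\oo\omega_i\in\bw^kV\oo H^0(X,\omega_X)
\]
whose value at each $y\in X$ lies in $\bw^kM_y\oo\omega_{X}|_y$. Restricting to $\Gamma_i$ we find that $\alpha_i\in\bw^kH^0(L(-a_i-b_i))$ for $i\geq 1$. As a section of $N_L$, it vanishes on $D_{a_i}+D_{b_i}$. Thus for $p\in H^0(E,A)$, $A\in J$, with divisor $D$ we can write
\[
\alpha_i(D)=p(a_i)\,p(b_i)\,f_i(p),\qquad f_i\in H^0\bigl(J,T_{a_i,b_i}\oo\Sym^q\cV\oo\Lambda_L\bigr).
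\]

Suppose that $D$ is reduced and avoids the nodes of $X$. Evaluation at $D$ kills $\bw^kM_y$ for $y\in D$, so the meromorphic form $\omega_D=\sum_{i=0}^s\alpha_i(D)\,\omega_i$ on $E$ vanishes on $D$. For $p'\in H^0(E,A)$, the form $(p'/p)\,\omega_D$ therefore has poles only at the nodes, and the Residue Theorem gives
\[
\sum_{i=1}^sf_i(p)\bigl(p(a_i)p'(b_i)-p(b_i)p'(a_i)\bigr)=0.
\]
This says that $(f_1,\ldots,f_s)$ is a section of $Z_q(\cK)\oo\Lambda_L$. If this section is zero, then $\omega_D=\alpha_0(D)\omega_0$. Since $\omega_0$ has no zeros on $E$, we get $\alpha_0=0$ as well. The map $\alpha\mapsto(f_1,\ldots,f_s)$ is thus injective.
\end{proof}

\subsection{The bielliptic specialization}\label{subsec:bielliptic}

We fix a point $\epsilon\in E$ of order two and write $\bar a$ for the translate of $a$ by $\epsilon$. Let $\pi:E\to E'$ be the quotient by this involution. The line bundle on $E\times J$ with fiber $\cP_a\oo\cP_{\bar a}$ over $a$ carries the involution which exchanges the two factors. Its direct image on $E'\times J$ splits into invariant and anti-invariant parts $\cN^+\oplus\cN^-$. Here $\cN^+$ is the norm of $\cP$, and $\cN^-$ is its twist by a line bundle of order two on $E'$.

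The norm map $\Pic^k(E)\to\Pic^k(E')$ has degree two. Lemma~\ref{lem:picard} shows that for every effective divisor $Z$ on $E'$ of degree less than $k$,
\begin{equation}\label{eq:norm}
\pr_{J*}\bigl(\cN^\pm(-Z)\bigr)\ \mbox{ is semistable of rank } k-\deg Z\mbox{ and degree } -2.
\end{equation}
We put $\cG:=\pr_{J*}\cN^-$. The formula $p\wedge p'\mapsto p(a)p'(\bar a)-p(\bar a)p'(a)$ defines a map $\bw^2\cH\to\cG$. Given $k-2$ pairs of points, we obtain
\begin{equation}\label{eq:Kprime}
\cK':=\cG^\vee\oplus\bigoplus_{i=1}^{k-2}T_{a_i,b_i}\lra\bw^2\cV.
\end{equation}
The bundle $\cK'$ has rank $2k-2$ and degree $2$, so $\cD=\det\cK'\oo(\det\cH)^{\oo2}$ has degree zero.

\begin{lem}\label{lem:bpf}
For general pairs $(a_1,b_1),\ldots,(a_{k-2},b_{k-2})$, the bundle $\cK'$ is base point free.
\end{lem}

\begin{proof}
A pencil $\langle p,p'\rangle\in\GG$ is a base point of $\cG^\vee$ exactly when the function $p/p'$ descends to $E'$. Such a pencil is the sum of the pull-back of a pencil of some degree $j\geq 2$ on $E'$ and a fixed divisor of degree $k-2j$. The base locus of $\cG^\vee$ therefore has dimension at most $(2j-3)+(k-2j)=k-3$. No point of $\GG$ is a base point of all the $T_{a,b}$. Hence each general pair lowers the dimension of the base locus, and $k-2$ of them make it empty.
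\end{proof}

We now complete these $k-2$ general pairs with $\nu\geq k+1$ general pairs of the form $(c_i,\bar c_i)$, so that $s=k-2+\nu$. The map $T_{c_i,\bar c_i}\to\bw^2\cV$ factors through $\cG^\vee$, by the dual of evaluation at $\pi(c_i)$. A section of a line bundle of degree $k$ on $E'$ is determined by its values at $\nu$ points, so we have an exact sequence
\[
0\lra\cS\lra\bigoplus_{i=1}^\nu T_{c_i,\bar c_i}\lra\cG^\vee\lra 0,
\]
where $\cS$ has rank $\nu-k$ and degree $-2$. The map $\cK\to\bw^2\cV$ factors through the surjection $\cK\to\cK'$ with kernel $\cS$. This yields the exact sequence
\begin{equation}\label{eq:key}
0\lra\cS\oo\Sym^q\cV\lra Z_q(\cK)\lra Z_q(\cK')\lra 0.
\end{equation}

\begin{prop}\label{prop:odd}
With the pairs chosen as above, let $L$ be any line bundle of degree $2k-1$ and let $X=X(L)$.
\begin{enumerate}
\item[(a)] If $\nu=k+1$, so that $X$ has genus $2k$, then $\dim K_{k-3,2}(X)\leq\frac{3}{2k-3}\binom{2k-3}{k}$.
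\item[(b)] If $\nu=k+2$, so that $X$ has genus $2k+1$, then $K_{k-2,1}(X)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We use Proposition~\ref{prop:reduction} and (\ref{eq:key}) with $q=k-3$. Let $m=\binom{2k-4}{k-1}$ be the rank of $\Sym^{k-3}\cV$, and note that $\frac{2k-3}{k}m=\binom{2k-3}{k}$. By Lemma~\ref{lem:bpf} and Proposition~\ref{prop:duality},
\[
Z_{k-3}(\cK')\oo\Lambda_L\cong\Sym^{k-3}\cH\oo\cD\oo\Lambda_L.
\]
This bundle is semistable of slope $1-\frac{k-3}{k}=\frac3k$, so its space of sections has dimension $3m/k$.

In case (a), $\cS$ is a line bundle and $\cS\oo\Sym^{k-3}\cV\oo\Lambda_L$ is semistable of slope $-2+\frac{k-3}{k}+1=-\frac3k$. It has no sections, and the bound follows.

In case (b), we claim that $\cS$ is semistable. The bundles $T_{c_i,\bar c_i}$ have degree zero and are pairwise non-isomorphic. A line subbundle of non-negative degree of their direct sum is thus one of the summands, and no summand maps to zero in $\cG^\vee$. This proves the claim. Now $\cS\oo\Sym^{k-3}\cV\oo\Lambda_L$ is semistable of rank $2m$ and slope $\frac{k-3}{k}>0$, and therefore
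\[
\dim K_{k-3,2}(X)\leq\frac{2(k-3)m}{k}+\frac{3m}{k}=\binom{2k-3}{k}.
\]
By (\ref{eq:euler}) the right hand side equals $b_{k-3,2}-b_{k-2,1}$. Hence $b_{k-2,1}=0$.
\end{proof}

\begin{rmk}
In case (a), $Z_{k-3}(\cK)\oo\Lambda_L$ has degree zero. If this extension of two semistable bundles were itself semistable, then (\ref{eq:PG}) would follow for general $\eta\in\Pic^0(C)$. We have not been able to prove this.
\end{rmk}

\subsection{The linear strand in degree $2k-2$}

We deduce one half of Theorem~\ref{thm:projection} for the degenerate curves by the classical technique of projecting syzygies, see \cite[Section~2.2]{AN}.

\begin{cor}\label{cor:linear}
For general $L$ of degree $2k-2$ and $2k-1$ general pairs, $K_{k-2,1}(X(L))=0$.
\end{cor}

\begin{proof}
For general $x\in E$, the curve $X'=X(L(-x))$ satisfies $K_{k-3,1}(X')=0$. If $k\geq 5$, this follows by semicontinuity from Proposition~\ref{prop:odd}(b) with $k-1$ in place of $k$, since adding a secant line can only shrink $K_{k-3,1}$. If $k=4$, it says that no quadric contains an elliptic quintic together with seven general secant lines. This holds because the quintic lies on only five independent quadrics, and no quadric contains all of its secant lines.

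An element of $K_{k-2,1}(X(L))$ is a quadratic map $\gamma:V^\vee\to\bw^{k-3}V$ which vanishes on the cone over $X(L)$ and satisfies $\iota_y\gamma(y)=0$, where $\iota_y$ denotes contraction. We regard $x$ as a vector of $V^\vee$ and write $\gamma(x,y)$ for the polarization of $\gamma$. Polarizing the identity $\iota_y\gamma(y)=0$ gives $2\iota_x\gamma(x,y)=-\iota_y\gamma(x)=0$. Hence $y\mapsto\iota_x\gamma(y)$ descends to a quadratic map $V^\vee/\CC x\to\bw^{k-4}H^0(L(-x))$, which is an element of $K_{k-3,1}(X')$. So $\iota_x\gamma=0$ for general $x\in E$. These points span $V^\vee$ and $k-3\geq 1$, so $\gamma=0$.
\end{proof}

\section{An interpolation problem of small slope}\label{sec:interpolation}

Our aim in this section is the remaining vanishing $K_{k-4,2}(X)=0$. We keep the notation of Section~\ref{sec:secant} and put $q:=k-4$. By Proposition~\ref{prop:duality}, the essential point is the following.

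\begin{thm}\label{thm:interpolation}
Let $\cK'$ be as in (\ref{eq:Kprime}), for general pairs $(a_i,b_i)$. For general $\Lambda\in\Pic^1(J)$ we have
\[
H^0\bigl(J,Y_{k-4}(\cK')\oo\Lambda\bigr)=0.
\]
\end{thm}

The proof follows the pattern of the m\'ethode d'Horace \cite{Hi}. After a reformulation in Section~\ref{subsec:setup}, we show in Section~\ref{subsec:star} that a section must vanish at a chosen point $c\in E$, and we treat the residual problem in Section~\ref{subsec:residual}.

\subsection{Specializing the secant lines}\label{subsec:setup}

A section $F$ of $\cM_q^\vee\oo\Lambda\subseteq\bw^2\cH\oo\Sym^q\cH\oo\Lambda$ can be viewed as a section of a line bundle on $E^{q+2}\times J$. We suppress the variable in $J$ and write it as $F(a,b;x)$, where $x=(x_1,\ldots,x_q)$. It is skew-symmetric in $a,b$ and symmetric in $x$. If $q\geq 1$, then by the definition of $\cM_q$ it satisfies
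\begin{equation}\label{eq:cocycle}
F(a,b;c,x')=F(c,b;a,x')-F(c,a;b,x'),
\end{equation}
where $x'$ stands for $q-1$ variables.

Let $\Sigma\subseteq E\times E$ be the curve of pairs $(a,\bar a)$, and let $U_\Lambda$ be the space of those $F$ which vanish for all $(a,b)\in\Sigma$. The sections of $Y_q(\cK')\oo\Lambda$ are the $F\in U_\Lambda$ with $F(a_i,b_i;\cdot)=0$ for all $i$. For $F\in U_\Lambda$ we denote by $\widetilde F$ the quotient of $F$ by the equation of $\Sigma$, and we consider the linear conditions
\begin{equation}\label{eq:conditions}
\widetilde F(a_i,b_i;\cdot)=0,\qquad i=1,\ldots,k-2.
\end{equation}
For a pair outside $\Sigma$ this is the previous condition. For a pair on $\Sigma$ it is the vanishing of the derivative of $F$ normal to $\Sigma$. The locus in $\Pic^1(J)\times(E\times E)^{k-2}$ where (\ref{eq:conditions}) has no non-zero solution in $U_\Lambda$ is open. To prove Theorem~\ref{thm:interpolation} it is enough to find one point in it.

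Let $h:=\lceil\frac{k-1}{3}\rceil$ and $j:=k-2-h$. For all $k\geq 4$ we have
\begin{equation}\label{eq:numerics}
j\geq 1\quad\mbox{ and }\quad\frac{k-1}{3}\leq h\leq\frac{2k}{5}.
\end{equation}
We take the $k-2$ pairs
\begin{equation}\label{eq:pairs}
(c,b_1),\ \ldots,\ (c,b_j),\qquad(z_1,\bar z_1),\ \ldots,\ (z_h,\bar z_h),
\end{equation}
where $c,b_1,\ldots,b_j$ are fixed points with distinct images in $E'$, and $z_1,\ldots,z_h$ are general.

\subsection{Secant lines through a fixed point}\label{subsec:star}

\begin{lem}\label{lem:star}
Let $\Lambda$ be general, and let $z_1$ be general for this $\Lambda$. If $F\in U_\Lambda$ satisfies (\ref{eq:conditions}) for the pairs (\ref{eq:pairs}), then $F(c,b;x)=0$ for all $b$ and $x$.
\end{lem}

\begin{proof}
We only use the conditions
\begin{equation}\label{eq:weak}
F(c,b_i;\cdot)=0\ \mbox{ for } i=1,\ldots,j,\qquad\mbox{and, if } q\geq 1,\quad\widetilde F(z_1,\bar z_1;c,\cdot)=0.
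\end{equation}
By (\ref{eq:cocycle}), they are linear conditions on the image of $U_\Lambda$ under $F\mapsto F(c,\cdot\,;\cdot)$, and they depend algebraically on $z_1$. We must show that they have no non-zero solution in this image. This property is open in $z_1$, so we may assume for this proof that $z_1=c$.

\vskip 3pt

\noindent\emph{Step 1: if $q\geq 1$, then $P(b;x'):=F(c,b;\bar b,x')$ is identically zero.} Since $F(b,\bar b;c,x')=0$, formula (\ref{eq:cocycle}) shows that $P$ is invariant under $b\mapsto\bar b$. So $P$ is a section of $\cN^+\oo\Sym^{q-1}\cH\oo\cP_c\oo\Lambda$ on $E'\times J$. It vanishes for $b=b_1,\ldots,b_j$.

We claim that it vanishes to order two at $b=c$. Fix $x'$ and a point of $J$, and for $u,v$ near $c$ put
\[
\Phi(u,v):=F(c,u;\bar v,x'),\qquad\Psi(u,v):=F(c,\bar v;u,x').
\]
We have $\Phi(c,v)=0$ by skew-symmetry, and $\Psi(u,c)=0$ because $F$ vanishes on $\Sigma$. By (\ref{eq:cocycle}), $\Psi-\Phi=F(u,\bar v;c,x')$, and by (\ref{eq:weak}) this vanishes to order two at $(c,c)$. The differentials of $\Phi$ and $\Psi$ at $(c,c)$ are thus equal, and they annihilate both coordinate directions. Hence $P(b;x')=\Phi(b,b)$ has a double zero at $c$.

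Let $Z=2\pi(c)+\pi(b_1)+\cdots+\pi(b_j)$, a divisor of degree $k-h$. Then $P$ is a section of
\[
\pr_{J*}\bigl(\cN^+(-Z)\bigr)\oo\Sym^{k-5}\cH\oo\cP_c\oo\Lambda.
\]
By (\ref{eq:norm}) and (\ref{eq:numerics}), this bundle is semistable of slope
\[
-\frac2h-\frac{k-5}{k}+1=\frac5k-\frac2h\leq 0.
\]
As $\Lambda$ is general, $P=0$.

\vskip 3pt

\noindent\emph{Step 2: conclusion.} By Step 1, at a point $A\in J$ the tensor $F(c,b;\cdot)$ lies in $\Sym^qH^0(E,A(-\bar b))$. This is trivially true for $q=0$ as well. For $B\in\Pic^{k-1}(E)$, consider the isomorphism $\psi:E\to J$ given by $b\mapsto B(\bar b)$. Our normalization of $\cP$ gives
\[
(\mathrm{id}\times\psi)^*\cP\cong\pr_1^*B\oo\OO(\Sigma)\oo\pr_2^*R,\qquad\deg R=-1.
\]
The subbundle of $\psi^*\cH$ with fibers $H^0(E,\psi(b)(-\bar b))$ is $H^0(B)\oo R$. Since $\Sigma$ does not meet the diagonal, the restriction of $\cP$ to the graph of $\psi$ is $B\oo R$. The restriction of $F(c,b;\cdot)$ to this graph is therefore a section of
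\[
\Sym^qH^0(B)\oo\Bigl(\psi^*(\cP_c\oo\Lambda)\oo B\oo R^{\oo(k-3)}\Bigr).
\]
The line bundle in parentheses has degree $1+(k-1)-(k-3)=3$, and our section vanishes at the three points $b=c,\bar c,b_1$. The line bundle differs from $\OO_E(c+\bar c+b_1)$ for $(B,\Lambda)$ in a dense open set. As $\Lambda$ is general, $F(c,b;\cdot)$ vanishes on the graph of $\psi$ for general $B$. These graphs cover a dense subset of $E\times J$, which finishes the proof.
\end{proof}

\subsection{The residual problem}\label{subsec:residual}

\begin{proof}[Proof of Theorem~\ref{thm:interpolation}]
Let $F\in U_\Lambda$ satisfy (\ref{eq:conditions}) for the pairs (\ref{eq:pairs}), with $\Lambda$ and $z_1,\ldots,z_h$ general. By Lemma~\ref{lem:star} and (\ref{eq:cocycle}), $F$ vanishes as soon as one of its $q+2$ variables equals $c$. We put $\cP':=\cP(-\{c\}\times J)$ and $\cH':=\pr_{J*}\cP'$, which is semistable of rank $k-1$ and degree $-1$. Then $F$ is a section of $\bw^2\cH'\oo\Sym^q\cH'\oo\Lambda$, and from now on we regard it as taking values in $\cP'$ in each variable. It still satisfies (\ref{eq:cocycle}) and vanishes on $\Sigma$.

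Let $\partial_1,\partial_2$ be the derivatives in the first two variables along a fixed non-zero invariant vector field on $E$. Along $\Sigma$ they are well defined on $F$, and $\partial_1F+\partial_2F=0$. We set
\[
G(a;x):=\partial_2F(a,\bar a;x).
\]
By skew-symmetry $G(\bar a;x)=-\partial_1F(a,\bar a;x)=G(a;x)$. Thus $G$ is a section of $\cN'\oo\Sym^q\cH'\oo\Lambda$, where $\cN'$ is the norm of $\cP'$ on $E'\times J$. By (\ref{eq:conditions}) it vanishes along $Z'=\pi(z_1)+\cdots+\pi(z_h)$, so it is a section of
\[
\pr_{J*}\bigl(\cN'(-Z')\bigr)\oo\Sym^{k-4}\cH'\oo\Lambda.
\]
By Lemma~\ref{lem:picard} and (\ref{eq:numerics}), this bundle is semistable of slope
\[
-\frac{2}{k-1-h}-\frac{k-4}{k-1}+1=\frac{3}{k-1}-\frac{2}{k-1-h}\leq 0.
\]
It has no sections for $(\Lambda,z_1,\ldots,z_h)$ in a dense open set. Hence $G=0$, that is, $F$ vanishes to order two along $\Sigma$.

Now fix $A\in J$, and let $H':=H^0(E,A(-c))$, a space of dimension $n=k-1\geq 3$. Let $K^\perp\subseteq\bw^2H'$ be the subspace of tensors vanishing to order two along $\Sigma$. It contains no non-zero decomposable element. Indeed, if $p,p'\in H'$ are independent and $f=p/p'$, then
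\[
(p\wedge p')(a,b)=p'(a)\,p'(b)\,\bigl(f(a)-f(b)\bigr),
\]
and this vanishes to order at most one at a general point of $\Sigma$, because $df\neq 0$. The value of $F$ at $A$ lies in $K^\perp\oo\Sym^qH'$ and satisfies (\ref{eq:cocycle}), so it belongs to $Y_q(K)$. Since $q=n-3$, it is zero by Theorem~\ref{thm:AFPRW}. We conclude that $F=0$.
\end{proof}

\begin{cor}\label{cor:quadratic}
For general $L$ of degree $2k-2$ and $2k-1$ general pairs, $K_{k-4,2}(X(L))=0$.
\end{cor}

\begin{proof}
By semicontinuity we may choose the pairs as in Section~\ref{subsec:bielliptic}, with $\nu=k+1$. We apply Proposition~\ref{prop:reduction} and (\ref{eq:key}) with $q=k-4$. The bundle $\cS\oo\Sym^{k-4}\cV\oo\Lambda_L$ is semistable of slope $-4/k$, so it has no sections. By Lemma~\ref{lem:bpf} and Proposition~\ref{prop:duality},
\[
Z_{k-4}(\cK')\oo\Lambda_L\cong Y_{k-4}(\cK')\oo\cD\oo\Lambda_L.
\]
For general $L$ the bundle $\cD\oo\Lambda_L$ is general in $\Pic^1(J)$, so this sheaf has no sections by Theorem~\ref{thm:interpolation}.
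\end{proof}

\section{Moduli of level curves and the proofs of the main theorems}\label{sec:moduli}

It remains to show that the curves $X(L)$ are limits of paracanonical curves of every level, or of their inner projections. The limits in question are quasi-stable level curves as in \cite{CEFS}. We recall the construction in the case that we need.

\begin{lem}\label{lem:smoothing}
Let $X=E\cup\Gamma_1\cup\cdots\cup\Gamma_{g-1}$ be the abstract nodal curve obtained by attaching a smooth rational curve $\Gamma_i$ to $E$ at each of $g-1\geq 1$ disjoint pairs $(a_i,b_i)$. For every $\ell\geq 2$ there exist a smoothing $\cX\to\Spec\CC[[t]]$ of $X$ and a line bundle $\eta$ on $\cX$, which has degree $1$ on each $\Gamma_i$ and order exactly $\ell$ on the geometric generic fiber.
\end{lem}

\begin{proof}
The nodes of $X$ can be smoothed independently, so we may choose $\cX$ with local equations $uv=t^{\ell-1}$ at the points $a_i$ and $uv=t$ at the points $b_i$. The divisor $m\Gamma_i$ is then Cartier exactly when $\ell-1$ divides $m$. The divisor $\Delta_i:=(\ell-1)\Gamma_i$ restricts to $a_i+(\ell-1)b_i$ on $E$. Its total degree on $X$ is zero, so it has degree $-\ell$ on $\Gamma_i$.

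The degree of $\OO_\cX(-\sum\Delta_i)$ on every component of $X$ is thus divisible by $\ell$. Both the group of line bundles of multidegree zero on $X$ and the kernel of the surjection $\Pic(\cX)\to\Pic(X)$ are divisible. Hence $\OO_\cX(-\sum\Delta_i)$ has an $\ell$-th root $\eta$. It has degree $1$ on each $\Gamma_i$, and $\eta^{\oo\ell}$ is trivial on the generic fiber.

Suppose that $\eta^{\oo e}$ is trivial on the geometric generic fiber, and hence on the generic fiber. Then it is given by a Cartier divisor supported on $X$. After subtracting a multiple of $X$, this divisor is an integral combination of the $\Delta_i$. Its degree $e$ on $\Gamma_1$ is therefore divisible by $\ell$.
\end{proof}

The line bundle $\omega_X\oo\eta|_X$ has degree $1$ on each $\Gamma_i$, and its restriction $L_0$ to $E$ has degree $g-1$. Its sections restrict isomorphically to $H^0(E,L_0)$, and for $g\geq 8$ it embeds $X$ as the curve $X(L_0)$. In the same way, if $x\in E$ is not a node, then $\omega_X\oo\eta|_X(-x)$ embeds $X$ as $X(L_0(-x))$.

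\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
We apply Lemma~\ref{lem:smoothing} to the $2k-1$ pairs of Proposition~\ref{prop:odd}(a). The bound given there holds for every line bundle of degree $2k-1$, and in particular for $L_0$. By semicontinuity it holds for the paracanonical bundle on the geometric generic fiber of $\cX$. As $\cR_{g,\ell}$ is irreducible, it holds at its general point. The equality $b_{k-2,1}=b_{k-3,2}$ is a case of (\ref{eq:euler}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projection} and Corollary~\ref{cor:general}]
We apply Lemma~\ref{lem:smoothing} to $2k-1$ general pairs. For general $x\in E$, the bundle $L_0(-x)$ is general in $\Pic^{2k-2}(E)$. Corollaries~\ref{cor:linear} and~\ref{cor:quadratic} give
\[
K_{k-2,1}\bigl(X(L_0(-x))\bigr)=0\quad\mbox{ and }\quad K_{k-4,2}\bigl(X(L_0(-x))\bigr)=0.
\]
We extend $x$ to a section of $\cX$. By semicontinuity and the irreducibility of the universal curve over $\cR_{g,\ell}$, the same two groups vanish for $L=\omega_C\oo\eta(-x)$ when $[C,\eta]$ and $x$ are general. The other vanishing statements follow from these, as recalled in Section~\ref{subsec:koszul}. In particular $K_{0,2}(C,L)=0$, so $L$ is normally generated, and for each $p$ one of $b_{p,2}$ and $b_{p+1,1}$ is zero. Finally, the universal Picard variety of degree $2g-3$ is irreducible, so Corollary~\ref{cor:general} follows by semicontinuity.
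\end{proof}

\end{document}
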